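\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{rk}{Remark}

\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\R{{\mathbb R}}
\newcommand\La{\Lambda}
\newcommand\p{\partial}
\newcommand\F{\mathfrak{F}}
\newcommand\K{\mathcal{K}}
\newcommand\D{\mathcal{D}}
\newcommand\cS{\mathcal{S}}
\newcommand\cB{\mathcal{B}}
\newcommand\cP{\mathcal{P}}
\newcommand\PP{\mathbb{P}}
\newcommand\Fun{\mathrm{Fun}}
\newcommand\Met{\mathrm{Met}}
\newcommand\Conf{\mathrm{Conf}}

\begin{document}

\title{Differential Invariants without Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimension $n\ge3$ the field of rational differential invariants of (pseudo-)Riemannian metrics has generators subject to no differential syzygies. Thus generic metrics are classified, by explicit rational formulae, by $\binom n2$ arbitrary functions of $n$ variables. We show that this fails for surfaces, and that it extends to affine connections and, with one possible exception, to all irreducible tensor fields with at least $n+2$ components. For conformal structures we reduce all syzygies to a single one. Allowing algebraic functions, we remove this last syzygy in Lorentzian dimension 4 and in all sufficiently high dimensions.
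\end{abstract}

\maketitle

\section*{Introduction}

A classification of geometric structures by differential invariants has two parts. One needs invariants that distinguish the structures, and one needs to know which values they can take. The second part is governed by the differential relations among the invariants, called syzygies.

Riemann \cite{Ri} observed that a metric has $\binom{n+1}2$ components and a change of coordinates involves $n$ functions, so that the geometry should depend on $\binom n2$ functions of position. This count is usually understood asymptotically, as the leading term of a Hilbert polynomial. To classify generic metrics one takes $n$ curvature invariants as coordinates and writes the metric in them. This is the principle of $n$ invariants \cite{ALV}, known in relativity as the method of intrinsic coordinates \cite{BKo,Kh}. The resulting components are not arbitrary: they satisfy a nonlinear PDE system, which says that the chosen invariants equal the coordinates.

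The general theory gives finitely many generators \cite{KL} and finitely many generating syzygies \cite{OP,H}, and the invariants have been counted for many geometries \cite{K3}. Kruglikov posed the problem of describing the syzygies for metrics \cite[Question 1]{K1}, and again for conformal structures \cite{K2}, where he computed the Hilbert polynomial and found $\binom n2-1$ functional moduli.

In this paper we show that with suitable generators the syzygies can disappear altogether. In that case we call the field of invariants \emph{free}. For metrics this makes Riemann's count exact: there are $\binom n2$ invariant functions of $n$ invariant coordinates which determine a generic metric and can be prescribed arbitrarily, even in the smooth category. The results are collected below, with $N$ the number of functional moduli.

\medskip
\begin{center}\small
\begin{tabular}{l||c|c|l}
structure & dimension & $N$ & syzygies needed\\
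\hline\hline
metric & $n=2$ & $1$ & unavoidable\\
metric & $n\ge3$ & $\binom n2$ & none\\
irreducible tensor of rank $m\ge n+2$ & $(n,m)\ne(4,6)$ & $m-n$ & none\\
symmetric connection & $n\ge2$ & $n\binom{n+1}2-n$ & none\\
\hline
conformal & $n\ge3$ & $\binom n2-1$ & at most one\\
conformal, Lorentzian & $n=4$ & $5$ & none, locally\\
conformal, any signature & $n\gg0$ & $\binom n2-1$ & none, locally
\end{tabular}
\end{center}
\medskip

Here the rank is the number of components. In the last two rows the generators are algebraic functions of jets, and in all other rows they are rational. Whether the field of \emph{rational} conformal invariants is free remains open.

Freeness is a differential version of the rationality problem of invariant theory, and for ODEs it corresponds to flatness in control theory \cite{FLMR}. We borrow from the rationality problem the no-name lemma and the idea of spending free parameters to absorb the group \cite{BKa,D}. The contrast between $N=1$ and $N\ge2$ has a linear prototype in Stafford's theorem that stably free modules of rank at least 2 over the Weyl algebra are free \cite{St}. That theorem is not used in our proofs.

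\section{Free fields of differential invariants}\label{S1}

Let $\dim M=n\ge2$. A \emph{type} $\cS$ of geometric structures is a natural bundle whose fiber $Y$ is a smooth irreducible real variety, with an algebraic action of the group of $r$-jets of diffeomorphisms fixing a point. In a chart, a structure of this type is an arbitrary map to $Y$. We write $\Met$ for metrics, $\Conf$ for conformal structures and $\Fun^m$ for $m$-tuples of scalar functions.

We also need \emph{foliated} types. Let $P\subset GL(n)$ be the stabilizer of $dx^1$ and let $Y$ be a $P$-variety. A foliated structure is a function $t$ with $dt\ne0$, together with a section of the bundle with fiber $Y$ associated to the coframes whose first element is $dt$. For such a structure we use only charts with $dx^1=dt$, and in these it is again an arbitrary map to $Y$. Let $c$ be the number of functions in a change of charts: $c=n$ in the ordinary case and $c=n-1$ in the foliated case.

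Denote by $\K(\cS)$ the field of rational functions of the jets of a structure at a point, by $D_i$ the total derivatives, and by $\F(\cS)\subset\K(\cS)$ the field of invariants of local diffeomorphisms. A property is \emph{generic} if it holds on a nonempty Zariski open set of jets of some finite order. In particular, the signature of a metric plays no role in statements about $\F$.

An \emph{invariant chart} is a tuple $x^1,\dots,x^n\in\F$ with $\det(D_jx^i)\ne0$, where $x^1=t$ in the foliated case. It defines commuting derivations $\p/\p x^i$ of $\F$, the Tresse derivatives. The field $\F$ is \emph{free} if there are an invariant chart $x$ and invariants $u^1,\dots,u^N$ such that the functions
$$
x^i,\qquad \p^{|\sigma|}u^a/\p x^\sigma\quad(|\sigma|\ge0)
$$
are algebraically independent and generate $\F$.

Two types are \emph{equivalent}, $\cS\simeq\cS'$, if there are rational differential operators between them that commute with diffeomorphisms and are mutually inverse on generic structures. This is the same as an equivariant isomorphism of the differential fields $\K$. We speak of \emph{local} equivalence if the operators are only real analytic, are mutually inverse between some open sets of infinite jets, and commute with diffeomorphisms close to the identity.

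\begin{lem}\label{Lfree}
The field $\F(\cS)$ is free with $N$ generators $u^a$ if and only if $\cS\simeq\Fun^{n+N}$. If the fiber $Y$ of $\cS$ is a rational variety, then $\cS\times\Fun^c\simeq\Fun^{n+\dim Y}$.
\end{lem}

\begin{proof}
Let $x$ be an invariant chart. A structure is recovered from $x$ and from its components in the chart $x$, which are invariants. Diffeomorphisms act simply transitively on the jets of charts with a given value. Hence $\K$ is purely transcendental over $\F$, with basis $D^\sigma x^i$, $|\sigma|\ge1$. It follows that $x,u$ are free generators of $\F$ exactly when the map to $(x,u)$ identifies $\K(\cS)$ with $\K(\Fun^{n+N})$.

For the second claim, use the $c$ additional functions (and $t$, in the foliated case) as a chart. The components of the structure in this chart, relative to rational coordinates on $Y$, are $\dim Y$ further arbitrary scalars.
\end{proof}

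We use Rosenlicht's theorem \cite{R} in the following form. For an algebraic action on an irreducible variety, at a generic point the differentials of the rational invariants span the annihilator of the tangent space to the orbit.

\begin{lem}\label{Lchart}
If $\dim Y>c$, then $\cS$ has an invariant chart.
\end{lem}

\begin{proof}
In the foliated case all vectors and vector fields below are taken in $\ker dx^1$, and all diffeomorphisms preserve $x^1$. Fix a large $j$ and a generic $(j+1)$-jet of a structure $s$ at $0$. It suffices to show that no vector $v\ne0$ satisfies $D_vf=0$ at this jet for all invariants $f$ of order $\le j$.

Suppose $v$ does. By Rosenlicht's theorem the $j$-jet of $\p_vs$ equals the $j$-jet of $L_\xi s$ for some vector field $\xi$ with $\xi(0)=0$. Rectify $v-\xi$ to $\p_n$. In the new chart the $(j+1)$-jet of $s$ is independent of $x^n$. But the jets with this property form a set of dimension at most
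$$
c\binom{j+1+r+n}{n}+\dim Y\cdot\binom{j+n}{n-1}.
$$
For large $j$ this is less than the dimension $\dim Y\cdot\binom{j+1+n}n$ of the space of all $(j+1)$-jets, a contradiction.
\end{proof}

Invariant charts can be put in \emph{general position}. If $x$ is one, then so is $p(x)$ for any polynomial map $p$ with nonzero Jacobian (preserving $x^1$ in the foliated case). For a given generic germ, any finite jet of $p(x)$ can be prescribed. So any nonempty Zariski open condition on the joint jets of a structure and a chart is satisfied by a suitable invariant chart at one jet, and hence at a generic jet.

Let us say that $\cS$ is \emph{fibered} over $\cB$ with fiber dimension $k$ if the following holds. In a chart, a generic structure of type $\cS$ is described rationally by a naturally associated structure $b$ of type $\cB$ and by $k$ arbitrary functions $w$. A change of charts acts on the value of $w$ by a birational map, whose coefficients are rational in the jets of $b$ and of the change. The next statement is our version of the no-name lemma.

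\begin{lem}\label{Lnn}
If $\cS$ is fibered over $\cB$ with fiber dimension $k$, and $\cB$ has an invariant chart, then $\cS\simeq\cB\times\Fun^k$.
\end{lem}

\begin{proof}
Choose the invariant chart $x[b]$ in general position, so that the passage to it acts birationally on $w$. The values of $w$ in the chart $x[b]$ are $k$ scalar invariants. They are related to the original $w$ by a birational map over $\K(\cB)$, which gives the equivalence.
\end{proof}

\section{Free invariants of metric structures}\label{S2}

Let $n\ge3$. We fix two auxiliary invariants. The first is a nonzero rational invariant $\lambda$ of metrics such that
$$
\lambda[\Omega g]=\Omega^{-1}\lambda[g]
$$
for every nowhere vanishing function $\Omega$. One can take $\lambda=|dI|^2_g$, where $I$ is a component of an invariant chart for $\Conf$ in general position. Such a chart exists by Lemma \ref{Lchart}, as $\binom{n+1}2-1>n$. For $n\ge4$ one can also take $\op{Tr}(W^3)/\op{Tr}(W^2)$, with $W$ the Weyl operator on $\La^2T$.

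The second is an invariant chart $z^2,\dots,z^n$ for metrics in dimension $n-1$. It exists by the same lemma, as $\binom n2>n-1$. For instance, one can take the traces of powers of the Ricci operator if $n\ge4$ \cite{K1}, and the Gaussian curvature and the square of its gradient if $n=3$.

We now construct an equivalence in four steps.

\smallskip
\emph{Step 1.} Put $t=\lambda[g]$. The pair $([g],t)$ determines $g$, because $g=(\lambda[\hat g]/t)\,\hat g$ for every representative $\hat g$ of $[g]$. Conversely, for any generic pair this formula gives a metric with $\lambda[g]=t$. Thus $\Met\simeq\Conf\times\Fun^1$.

\smallskip
\emph{Step 2.} Given $([g],t)$, choose the representative $\hat g=|dt|_g^2\,g$, which is characterized by $|dt|^2_{\hat g}=1$. Let $h$ be its restriction to the leaves $\{t=\op{const}\}$, and let $\nu$ be the $\hat g$-gradient of $t$. Then $h$ is an arbitrary leafwise metric and $\nu$ is an arbitrary vector field with $\nu(t)=1$. They determine $\hat g$, since $\nu$ is its unit normal to the leaves.

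\smallskip
\emph{Step 3.} Evaluating $z^a$ on each leaf gives functions $z^a[h]$ on $M$, which do not depend on $\nu$. Together with $t$ they form a chart. Hence $\nu$ is equivalent to the $n-1$ arbitrary scalars
$$
y^a=\nu(z^a[h]),\qquad a=2,\dots,n.
$$

\smallskip
\emph{Step 4.} We have shown that $g$ is equivalent to an arbitrary triple $(t,y,h)$. Take $(t,y)$ as the chart, as in Lemma \ref{Lfree}. What remains are the $\binom n2$ arbitrary components $h_{ab}(t,y)$.

\smallskip
To write down the inverse map, put $\nu=\p_t-\beta^a\p_a$ in the chart $(t,y)$. Then
\begin{gather}
\beta^b\,\p_bz^a[h]=\p_tz^a[h]-y^a,\label{e1}\\
\hat g=dt^2+h_{ab}(dy^a+\beta^adt)(dy^b+\beta^bdt),\label{e2}\\
g=\frac{\lambda[\hat g]}t\,\hat g.\label{e3}
\end{gather}
Equation \eqref{e1} is a linear algebraic system for $\beta$. In the language of relativity, the shift and the lapse have become explicit differential expressions in $h$. This proves the following theorem for $n\ge3$.

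\begin{theorem}\label{Tmet}
For $n\ge3$ the field $\F(\Met)$ is free, with invariant chart $(t,y)$ and generators $h_{ab}$. Formulae \eqref{e1}--\eqref{e3} give a bijection from the germs of generic smooth symmetric $(n-1)\times(n-1)$ matrix functions $h(t,y)$, at points of $\R^n$, onto the isometry classes of germs of generic smooth metrics.

For $n=2$ the field $\F(\Met)$ is not free, and $\Met$ is not locally equivalent to any $\Fun^m$ near any jet.
\end{theorem}

In the bijection, the only conditions imposed on $g$ and on $h$ are that all the rational expressions above are defined, in both directions, and that $(t,y)$ is a chart. These are open conditions on a finite jet.

\smallskip
We turn to the exceptional case $n=2$. A rational equivalence is a local one near a generic jet. So suppose that near some jet $\Met$ is locally equivalent to $\Fun^m$ by means of invariants $f_1,\dots,f_m$. Let $\K$ now be the field of germs of meromorphic functions of finite order at that jet. Let $\D=\K[D_1,D_2]$, and let $\D_j$ be the space of operators of order $\le j$.

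The linearizations $\ell_a$ of the $f_a$ are rows in $\D^3$, acting on the variation of the metric. They form an invertible matrix, because the equivalence has a differential inverse. Since $\D$ is a Noetherian domain, $m=3$ and the $\ell_a$ are a basis of $\D^3$.

Let $\Lambda\colon\xi\mapsto L_\xi g$ be the Killing operator. By invariance $\ell_a\Lambda\xi=\xi^iD_if_a$. As the $f_a$ are arbitrary functions, the matrix $(D_if_a)_{i,a\le2}$ is invertible over $\K$. This has two consequences. First, $\Lambda$ has a left inverse, of some order $k_0$. Second, subtracting from $\ell_3$ a $\K$-linear combination of $\ell_1,\ell_2$, we get a row $\vartheta$ with
$$
\Theta:=\{Q\in\D^3:Q\Lambda=0\}=\D\vartheta.
$$

Let us compute the dimension of $\Theta_j=\Theta\cap\D_j^3$ in two ways. For $j>k_0$ the map $\D_j^3\to\D_{j+1}^2$, $Q\mapsto Q\Lambda$, is onto. Indeed, its image contains $\D_1^2$ thanks to the left inverse. It also contains operators with any principal symbol of order $2,\dots,j+1$, because the first prolongation of $\mathfrak{so}(g)$ vanishes. Hence
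$$
\dim_\K\Theta_j=3\binom{j+2}2-2\binom{j+3}2=\tfrac12(j+2)(j-3).
$$
On the other hand, let $k$ be the order of $\vartheta$. The ring of symbols is a domain, so $\Theta_j=\D_{j-k}\vartheta$ and
$$
\dim_\K\Theta_j=\tfrac12(j-k+2)(j-k+1).
$$
The roots of the first polynomial differ by 5 and those of the second by 1. This contradiction completes the proof of Theorem \ref{Tmet}.

\section{Tensor fields and connections}\label{S3}

The same mechanism works for almost all tensors. Let $V$ be an irreducible rational representation of $GL(T)$, $T=\R^n$. We use the same letter for the corresponding type of tensor fields.

\begin{theorem}\label{Ttens}
Let $m=\dim V\ge n+2$ and $(n,m)\ne(4,6)$. Then $\F(V)$ is free with $m-n$ generators $u^a$. The field of invariants is also free for every tensor type having such a $V$ as a direct summand, and for affine connections, symmetric or general, in every dimension $n\ge2$.
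\end{theorem}

\begin{proof}
The type $V$ is fibered over $\PP V$ with fiber dimension 1, and $\dim\PP V>n$. By Lemmas \ref{Lchart} and \ref{Lnn}, $V\simeq\PP V\times\Fun^1$. Calling the scalar $t$, we regard the right-hand side as the foliated type with fiber $\PP V$. It suffices to find a $P$-equivariant rational map $\PP V\dashrightarrow B$, birationally trivial with affine spaces as fibers, where $B$ is a rational variety and
\begin{equation}\label{crit}
\dim B\ge n,\qquad \dim\PP V-\dim B\ge n-1.
\end{equation}
Indeed, by the first inequality and Lemma \ref{Lchart}, the foliated type with fiber $B$ has an invariant chart. By the second and Lemma \ref{Lnn} we obtain at least $n-1$ arbitrary scalars, and Lemma \ref{Lfree} applies. In particular, $B=\PP(V/U)$ will do if $U\subset V$ is a $P$-submodule with
\begin{equation}\label{critU}
\dim U\ge n-1,\qquad \dim V/U\ge n+1.
\end{equation}

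Twisting by a power of the determinant does not change $\PP V$. So let $V=S_\mu T$ be the Schur module of a partition $\mu$ with fewer than $n$ rows, see \cite{FH}. Put $T_0=\ker dt$ and $U_0=S_\mu T_0$. For $n=2$ the submodule $U_0$ is a line and satisfies \eqref{critU}. Let $n\ge3$.

We first treat three special families.

(a) If $V$ is a twist of $S^2T^*$ or $S^2T$, then $\PP V\simeq\Conf$, in the second case by inversion. Steps 2--4 of Section \ref{S2} give the claim.

(b) If $V$ is a twist of $S^dT^*$ with $d\ge3$, take $U=(dt)^{d-1}\cdot T^*$. Then $\dim U=n$ and $m\ge\binom{n+2}3\ge2n+1$, so \eqref{critU} holds.

(c) If $V=\La^2T$, then $n\ge5$ by our assumptions. Send a generic bivector $\pi$ to the line $L\subset T_0$ spanned by $\pi(dt,\cdot)$, together with the projective class of $\pi$ modulo $L\wedge T$. This class lies in $\PP\La^2(T_0/L)$. The variety $B$ of such pairs is rational, and the fibers are open in affine spaces modelled on $L\wedge T$, of dimension $n-1$. Since $\dim B=\frac12n(n-3)\ge n$, condition \eqref{crit} holds.

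In all remaining cases $U_0$ is a nontrivial $SL(T_0)$-module, since it is trivial only for the twists of $S^dT^*$. So $\dim U_0\ge n-1$. The quotient $V/U_0$ contains all weights of $V$ in which the direction transversal to $T_0$ has positive exponent. We check that $\dim V/U_0\ge n+1$.

If $\mu$ is one column of length $k$, then $3\le k\le n-2$ and $\dim V/U_0=\binom{n-1}{k-1}\ge\binom{n-1}2\ge n+1$. If $\mu$ is one row of length $d\ge3$, then $\dim V/U_0=\dim S^{d-1}T\ge n+1$.

Otherwise $\mu$ consists of a first column of length $k$, $2\le k\le n-1$, and a nonempty remainder $\mu'$. The sum of a weight of $\La^kT$ and a weight of $S_{\mu'}T$ is a weight of $V$, being a lattice point of its weight polytope. There are $\binom{n-1}{k-1}\ge2$ weights of $\La^kT$ with positive transversal exponent, and at least $n$ weights of $S_{\mu'}T$. Finite nonempty subsets of a lattice satisfy $|A+A'|\ge|A|+|A'|-1$, so we get at least $n+1$ weights of $V/U_0$. This proves the first claim.

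A direct sum $V\oplus V'$ is fibered over $V$, so Lemma \ref{Lnn} gives the second claim. Symmetric connections are fibered over projective structures with fiber dimension $n$. The latter have a rational fiber of dimension $n\binom{n+1}2-n>n$, so Lemmas \ref{Lchart}, \ref{Lnn} and \ref{Lfree} apply. General connections are fibered over symmetric ones.
\end{proof}

\section{Syzygies of conformal structures}\label{S4}

A conformal structure has no scale that could supply the function $t$. Steps 2--4 of Section \ref{S2} show, however, that $\Conf\times\Fun^1$ has a free field of invariants. So the syzygies of conformal invariants only have to express that $t$ is itself an invariant.

\begin{theorem}\label{Tone}
Let $n\ge3$. There is a rational conformal invariant $I$ with the following property. The field $\F(\Conf)$ is generated by the invariant chart $(t,y)$, where $t=I$, and by the Tresse derivatives of the $\binom n2$ invariants $h_{ab}$. All syzygies follow from the single equation
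$$
\Sigma:=I[\hat g]-t=0,
$$
where $\hat g$ is given by \eqref{e1}--\eqref{e2}. Precisely, near a generic solution every regular function of $t,y$ and the jets of $h$ that vanishes on conformal structures lies in the ideal generated by $\Sigma$ and its Tresse derivatives. Germs of generic smooth conformal structures, up to diffeomorphism, correspond bijectively to germs of generic smooth solutions $h$ of this equation.
\end{theorem}

\begin{proof}
The equivalence between pairs $([g],t)$ and triples $(t,y,h)$ is an isomorphism between invariant Zariski open sets $\mathcal U$ and $\mathcal U'$ of infinite jets, given by conditions of finite order. We include in these conditions that $(t,y)$ is a chart. By general position there is a component $I$ of an invariant chart for $\Conf$ such that $([g],I[g])\in\mathcal U$ for generic $[g]$.

Now identify $\Conf$ with the graph $\{t=I[g]\}$. On the part of $\mathcal U$ where $I$ is regular, the jets of $[g]$ together with the total derivatives of $\Sigma=I[g]-t$ form a coordinate system. The graph is the coordinate subspace on which these derivatives vanish, so they generate its ideal. Transfer this to $\mathcal U'$ and restrict to the jets written in the chart $(t,y)$, where total derivatives become Tresse derivatives. The components of $[g]$ in this chart are given by \eqref{e2}, so $t,y,h$ generate all invariants.
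\end{proof}

To remove the last syzygy we need another source of arbitrary scalars. The idea is to mark a direction or a subspace by an algebraic condition on the Weyl tensor $W$, and then to solve the same condition, without integration, for some components of the metric.

Let $n=4$. A null line $L=\langle\ell\rangle$ is \emph{principal} if $W(\ell,\cdot,\ell,\cdot)$ vanishes on $L^\perp$. A generic Lorentzian Weyl tensor has four real principal directions, all simple. Let $\cP$ denote the pairs $([g],L)$ with $L$ principal. For fixed $L$ the condition consists of two independent linear equations on $W$, so the corresponding pairs $(j^2g,L)$ form an irreducible variety. For a simple $L$ the jets of $L$ are rational in $L$ and the jets of $g$. Thus $\K(\cP)$ is a finite extension of $\K(\Conf)$. Writing $L$ in an invariant chart shows that $\F(\cP)$ is a finite extension of $\F(\Conf)$.

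For any null line field put
$$
\theta=g(\ell,\cdot),\qquad\theta'=L_\ell\theta,\qquad\theta''=L_\ell\theta'.
$$
These forms annihilate $\ell$. The spans $\langle\theta,\theta'\rangle$ and $\langle\theta,\theta',\theta''\rangle$ depend only on the flag $L\subset L^\perp$. Call the flag \emph{regular} if the three forms are linearly independent.

\begin{lem}\label{Lreg}
The flag of a generic element of $\cP$ is regular.
\end{lem}

\begin{proof}
Since regularity is an open condition, one example suffices. Start with a simple principal direction at the origin of a chart. Let $\rho$ be a linear function with $\ell(\rho)=1$. Let $q$ be a constant symmetric form with $q(\ell,\cdot)=0$ at the origin, which is trace-free on $L^\perp/L$.

For $k=1,2$, add $\rho^{k+2}q$ to $g$. At the origin this preserves the $(k-1)$-jet of $L$, and changes $(\nabla_\ell^kW)(\ell,\cdot,\ell,\cdot)$ on $L^\perp/L$ by a nonzero multiple of $q$. Differentiate the equation of $L$ along $\ell$, $k$ times. As $L$ is simple, we see that $\nabla_\ell^k\ell$ can be changed by any vector of $L^\perp/L$. Now $\theta'=\nabla_\ell\theta$, and $\theta''-\nabla_\ell^2\theta$ involves only the 1-jet of $\ell$. So we can first arrange $\theta'\notin\langle\theta\rangle$, and then $\theta''\notin\langle\theta,\theta'\rangle$.
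\end{proof}

\begin{lem}\label{Lnp}
Let $g$ be a Lorentzian metric and $L$ a null line field with regular flag. There is exactly one 1-form $\eta\in\langle\theta,\theta'\rangle$ for which $L$ is principal for $\tilde g=g+\theta\cdot\eta$. It depends rationally on the jets of $g$ and $\ell$.
\end{lem}

\begin{proof}
Take a Newman--Penrose tetrad $D=\ell,\Delta,\delta,\bar\delta$, with $g(D,\Delta)=1$ and $g(\delta,\bar\delta)=-1$. Write the commutators as
\begin{align*}
[\delta,D]&=c_1D+\kappa\Delta-c_2\delta-\sigma\bar\delta,\\
[\bar\delta,\delta]&\equiv c_3\Delta+\bar c_4\delta-c_4\bar\delta,\qquad
[\Delta,D]\equiv c_5\Delta-\bar c_6\delta-c_6\bar\delta\pmod D.
\end{align*}
In the notation of \cite{NP}, $c_1=\bar\alpha+\beta-\bar\pi$, $c_2=\bar\rho+\epsilon-\bar\epsilon$, $c_3=\bar\rho-\rho$, $c_4=\bar\alpha-\beta$, $c_5=\epsilon+\bar\epsilon$ and $c_6=\tau+\bar\pi$. The direction $L$ is principal if and only if $\Psi_0=0$, and \cite[(4.2b)]{NP} reads
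$$
\Psi_0=D\sigma-\delta\kappa-(2c_2-c_3+c_5)\sigma+(2c_1+c_6-c_4)\kappa.
$$

We have $\theta'(\delta)=\kappa$, which is nonzero by regularity. Rotate $\delta$ to make $\kappa$ real. Then $\langle\theta,\theta'\rangle$ is the annihilator of $D$ and $\delta-\bar\delta$, and
$$
\theta''(\delta-\bar\delta)=-2i\kappa\op{Im}(c_2+\sigma).
$$
So regularity also gives $\op{Im}(c_2+\sigma)\ne0$.

A tetrad for $\tilde g$ is obtained by replacing $\Delta$ with $\Delta+a(\delta+\bar\delta)+bD$, where the real functions $a,b$ are determined by $\eta(\delta)=2a$ and $\eta(\Delta)=-2(b+a^2)$. The coefficients $\kappa,c_3$ do not change, while
\begin{gather*}
\tilde\sigma=\sigma+\kappa a,\quad \tilde c_1=c_1-\kappa b,\quad \tilde c_2=c_2+\kappa a,\quad \tilde c_4=c_4+c_3a,\\
\tilde c_5=c_5+2\kappa a,\quad \tilde c_6=c_6+Da+a(\sigma+\bar c_2+c_5+2\kappa a).
\end{gather*}
Substitution gives
$$
\tilde\Psi_0=\Psi_0+2\kappa\,Da+a\,D\kappa+\kappa^2\eta(\Delta)+\kappa a(\bar c_2-2c_2-3\sigma).
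$$
Its imaginary part is $\op{Im}\Psi_0-3\kappa a\op{Im}(c_2+\sigma)$, so the equation $\op{Im}\tilde\Psi_0=0$ determines $a$. Then $\op{Re}\tilde\Psi_0=0$ determines $\eta(\Delta)$.

To see rationality, choose rationally an orthogonal basis $X,Y$ of $L^\perp/L$ with $\theta'(Y)=0$. Up to nonzero factors the two equations are $\tilde W(\ell,X,\ell,Y)=0$ and $\tilde W(\ell,X,\ell,X)=0$. Write $\eta=\eta_1\theta'+\eta_0\theta$. We have shown that the first equation is a linear algebraic equation for $\eta_1$ alone, and that the second is then a linear algebraic equation for $\eta_0$. Their coefficients are rational.
\end{proof}

\begin{theorem}\label{Tlor}
The field $\F(\cP)$ of invariants of 4-dimensional conformal structures with a marked principal null direction is free, with 5 generators $u^a$. In particular, near every generic Lorentzian jet, $\Conf$ is locally equivalent to $\Fun^9$.
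\end{theorem}

\begin{proof}
Let $\mathcal Q$ denote the following data: a regular flag $L\subset\ker\theta$, and a metric with $L^\perp=\ker\theta$, taken modulo rescaling and modulo $\theta\cdot\langle\theta,\theta'\rangle$. By Lemma \ref{Lreg} there is a natural rational map $\cP\to\mathcal Q$. Lemma \ref{Lnp} gives its rational inverse, on the nonempty open set where the resulting principal direction is simple. The lemma was proved in Lorentzian signature, which suffices by Zariski density. Hence $\cP\simeq\mathcal Q$.

In a chart, normalize $\ell$ and $\theta$, and fix the scale by $g(\ell,\cdot)=\theta$. Such forms $g$ fill an affine space modelled on $S^2(T/L)^*$, of dimension 6. Thus $\mathcal Q$ is fibered over the type of flags with fiber dimension $6-2=4$. The variety of flags is rational, of dimension $5>4$. By Lemmas \ref{Lchart}, \ref{Lnn} and \ref{Lfree}, $\mathcal Q\simeq\Fun^9$.
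\end{proof}

The five arbitrary functions are the components of the flag $L\subset L^\perp$ in the resulting invariant chart.

\section{Conformal structures in high dimensions}\label{S5}

In Riemannian signature there are no null directions. We use nondegenerate distributions instead, and this requires room.

\begin{theorem}\label{Thigh}
For all sufficiently large $n$ (for instance $n\ge13776$) and every signature, $\Conf$ is locally equivalent to $\Fun^{\binom{n+1}2-1}$ near every jet from an open dense subset of $J^\infty$. So there the conformal invariants have $\binom n2-1$ local generators, over an invariant chart, with no syzygies.
\end{theorem}

Let $H$ be a nondegenerate distribution of rank $r$ and corank $s=n-r$. The pair $([g],H)$ is the same as a structure
$$
b=(H,\ H^\perp,\ [g|_H])
$$
together with the metric $\gamma=g|_{H^\perp}$, where the scale is fixed by normalizing $g|_H$ in a chart. Let $w$ be the totally trace-free part of $W|_H$, or equivalently of the restriction of the Riemann tensor $R$ to $H$. It lies in the space $\mathcal W(H)$ of Weyl tensors on $H$. Plainly $w$ involves no derivatives of $H$ when $g$ is fixed. The point is that it also involves no derivatives of $\gamma$ when $b$ is fixed.

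To see this, let $X,Y,Z,U$ be sections of $H$. Denote by $S(X,Y)$ and $A(X,Y)$ the $H^\perp$-components of $\nabla_XY$ and $[X,Y]$. Then $S=\frac12A+\gamma^{-1}B$, where $B(X,Y)(v)=-\frac12(L_vg)(X,Y)$ for sections $v$ of $H^\perp$. The tensors $A,B$ depend only on $b$, and by the Koszul formula so does the $H$-component of $\nabla_XY$. Expand the definition of the curvature, and use $\nabla_vZ=\nabla_Zv+[v,Z]$ for $v=A(X,Y)$. This gives the Gauss--O'Neill type formula
\begin{multline}\label{gauss}
g(R(X,Y)Z,U)=R_0+\gamma\bigl(S(X,Z),S(Y,U)\bigr)\\
-\gamma\bigl(S(Y,Z),S(X,U)\bigr)+\gamma\bigl(A(X,Y),S(Z,U)\bigr),
\end{multline}
where $R_0$ depends only on the jets of $b$.

Let $f=(f_1,\dots,f_{rs})$ be rational $CO(H)$-invariants on $\mathcal W(H)$. We will define $H$ by the equations
\begin{equation}\label{eqH}
f(w)=\op{const}.
\end{equation}
Given a jet of $g$ at a point and a subspace $H_0$ there, take the constant to be the value of $f(w)$ at $H_0$, and consider two conditions.

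\begin{itemize}
\item[(i)] The map $H\mapsto f(w)$, on the Grassmannian at the point, has invertible differential at $H_0$. Then \eqref{eqH} defines a distribution $H[g]$ through $H_0$.
\item[(ii)] For $H=H[g]$ and fixed $b$, the map $\gamma\mapsto f(w)$ given by \eqref{gauss} is a submersion at the point.
\end{itemize}

\begin{lem}\label{Lrank}
Let $n\ge13776$. There are $r$ and $f$ such that $\binom{s+1}2-rs\ge n$ and, for a dense set of 3-jets of $g$, some $H_0$ satisfies {\rm(i)} and {\rm(ii)}.
\end{lem}

\begin{proof}
Let $q$ be the largest integer with $8q(q+1)\le n$, so that $q\ge41$. Put $r=8q$ and $d=\dim CO(r)=32q^2-4q+1$. Then
$$
s\ge8q^2,\qquad s+d\le40q^2+12q+16\le q^3,
$$
and the inequality $\binom{s+1}2-rs\ge n$ follows from the first of these.

Fix the value of $g$ at the point and an orthonormal basis $e_1,\dots,e_n$, and let $H_0=\langle e_1,\dots,e_r\rangle$. Conditions (i) and (ii) are Zariski open in the remaining jet variables, so it suffices to give one example.

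Divide $\{1,\dots,r\}$ into four blocks $Z_1,\dots,Z_4$ of size $2q$, and put $Z=Z_1\times\dots\times Z_4$. Below $(i,j,k,l)$ ranges over $Z$. As these indices are distinct, $w_{ijkl}=W_{ijkl}=R_{ijkl}$. Let $\pi\colon\mathcal W(H_0)\to\R^Z$ be the map given by these components.

\smallskip
\emph{Choice of $f$.} Split each block into two halves, labelled $0$ and $1$. Consider the axis-parallel lines of the grid $Z$ with the patterns
$$
(*,0,0,0),\quad(0,*,1,0),\quad(0,0,*,1),\quad(1,1,0,*).
$$
These lines are pairwise disjoint, and there are $q^3$ of each pattern. Arrange them in $q^3$ groups with one line of each pattern. Each group spans a coordinate subspace of $\R^Z$ of dimension $r$.

Fix a generic $w\in\mathcal W(H_0)$ and put $E_0=\pi(\mathfrak{co}(H_0)\cdot w)$, so that $\dim E_0\le d$. The intersection of $E_0$ with the span of all the groups projects injectively to the span of some $d$ groups. Choose $s$ other groups. Their span $E$ has dimension $rs$ and satisfies $E\cap E_0=0$. Take a linear map $\phi\colon\R^Z\to\R^{rs}$ that vanishes on $E_0$ and is bijective on $E$. By Rosenlicht's theorem there are invariants $f$ with $df=\phi\circ\pi$ at $w$.

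\smallskip
\emph{Condition} (i). Label the chosen groups by $a=r+1,\dots,n$. For each line of the group $a$, replace its running index by $a$, and set the corresponding component of $W$ equal to 1. For example, the line $(*,j,k,l)$ gives $W_{ajkl}=1$. Set all other components of the forms $W_{ajkl}$, $W_{iakl}$, $W_{ijal}$, $W_{ijka}$ equal to 0. These components have different sets of four distinct indices, so there is a Weyl tensor $W$ with these values which induces the given $w$.

Move the basis of $H_0$ with velocities $\dot e_i=\sum_a\varphi_i^ae_a$, $1\le i\le r$. Then
$$
\dot W_{ijkl}=\sum_a\bigl(\varphi_i^aW_{ajkl}+\varphi_j^aW_{iakl}+\varphi_k^aW_{ijal}+\varphi_l^aW_{ijka}\bigr).
$$
This maps the tangent space of the Grassmannian isomorphically onto $E$, which proves (i).

\smallskip
\emph{Condition} (ii). We claim that, with the 2-jet of $g$ fixed, the components $\nabla_mW_{ijkl}$, $1\le m\le n$, can be prescribed arbitrarily. Work in normal coordinates. If $m\notin Z_2\cup Z_3$, add to $g$ a multiple of $x^mx^jx^k\,dx^idx^l$. Otherwise add a multiple of $x^mx^ix^l\,dx^jdx^k$. In either case this changes $\nabla_mW_{ijkl}$ and none of the other components in question.

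Differentiating \eqref{eqH} and using (i), we conclude that the 1-jet of $H[g]$ at the point can be prescribed arbitrarily. In particular, so can $S$. Choose $S=\frac12A$ skew, so that $B=0$. Since $s\ge8q^2$, we can take the vectors $A(e_i,e_j)$ and $A(e_k,e_l)$ to be linearly independent, with $A$ vanishing on all other pairs of blocks. By \eqref{gauss}, a variation $\dot\gamma$ changes $R_{ijkl}$ by $\frac12\dot\gamma\bigl(A(e_i,e_j),A(e_k,e_l)\bigr)$. This is an arbitrary element of $\R^Z$. As $\phi$ is onto, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thigh}]
Take a jet of $g$ and a subspace $H_0$ as in Lemma \ref{Lrank}, and fix the constant in \eqref{eqH}. We apply the implicit function theorem to \eqref{eqH} in two ways. By (i), its solutions $([g],H)$ near the given jet are parametrized by arbitrary conformal structures. By (ii), they are also parametrized by arbitrary $b$ and by $k=\binom{s+1}2-rs\ge n$ arbitrary components of $\gamma$. The other components of $\gamma$ are analytic functions of these and of the jets of $b$. The two parametrizations are related by mutually inverse analytic differential operators, which identify open sets of infinite jets.

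The type $\cB$ of the structures $b$ has a rational fiber of dimension greater than $n$, and so has an invariant chart. After an arbitrarily small perturbation of the jet of $g$ we may therefore assume that this chart is defined at $b$. Express $\gamma$ in this chart, and choose the $k$ free components there. They are scalar invariants, so $\Conf$ is locally equivalent to $\cB\times\Fun^k$. After one more small perturbation, Lemma \ref{Lfree} turns this into a local equivalence with $\Fun^{\binom{n+1}2-1}$. Thus the set of jets near which such an equivalence exists is dense, and it is open by definition.
\end{proof}

\section{Conclusion}

For metrics in dimension $n\ge3$, for connections and for almost all irreducible tensor fields, the syzygies turn out to be a property of the chosen generators. With the generators constructed here the quotient equation is an unconstrained jet space. The price is jet order: these generators are not of the lowest order, and so the Hilbert polynomial cannot be read off from them. On surfaces, where there is only one functional modulus, that polynomial is an obstruction to freeness.

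For conformal structures our answer is not complete. One syzygy always suffices, but we have removed it only in the cases of Theorems \ref{Tlor} and \ref{Thigh}. We made no attempt to optimize the bound in the latter. Local freeness is open for $n=3$, for Riemannian signature with $n=4$, and for the intermediate dimensions. Both constructions also use algebraic functions, as the method of moving frames does \cite{K4}. It remains to decide whether $\F(\Conf)$ itself, which becomes free after adjoining one arbitrary function, is free. The case of 2-forms in dimension 4, excluded in Theorem \ref{Ttens}, is open as well.

\end{document}
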